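\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\W}{\overline{W}}
\newcommand{\uloc}{\mathrm{ul}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{defi*}{Definition}
\allowdisplaybreaks

\title[Generic singularities for the Euler-Poisson system]{Generic singularities and shock development for the Euler-Poisson system of ion dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the breakdown of smooth solutions to the one-dimensional Euler-Poisson system for ions, isothermal or isentropic, with no assumption on the size or shape of the initial data. Every solution that blows up stays bounded and away from vacuum, and leaves every H\"older class $C^\theta$ with $\theta>1/3$. For an open and dense subset of the data that blow up, the singularity is a single $C^{1/3}$ cusp, asymptotic to the stable self-similar Burgers profile. Exceptional data do exist: a $C^{1/(2n+1)}$ cusp occurs for every $n$. Finally, we continue the generic solution past the blow-up time and show that a Lax shock emerges from the cusp, which answers a question of Bae, Kim and Kwon.

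\noindent{\it Keywords}: Euler-Poisson system; Singularity formation; Genericity; Shock development
\end{abstract}

\maketitle

\section{Introduction}
We consider the Euler-Poisson system
\begin{equation}\label{EP}
\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2+P(\rho))_x=-\rho\phi_x,\qquad -\phi_{xx}=\rho-e^\phi
\end{equation}
for $x\in\R$ and $t\ge0$. The unknowns are the density $\rho>0$ and the velocity $u$ of the ions, and the electric potential $\phi$. The term $e^\phi$ is the density of electrons in Boltzmann equilibrium. The pressure is $P(\rho)=K\rho^\gamma/\gamma$ with $K>0$ and $\gamma\ge1$, so that the isothermal and isentropic models are treated together.

Bae, Choi and Kwon \cite{BCK} proved that steep data lead to $C^1$ blow-up in the isothermal model. The structure of the singularity was studied by Bae, Kim and Kwon \cite{BKK}, using the modulated self-similar analysis of \cite{BSV}. They assume that one Riemann function has a very large slope and is close to the stable Burgers profile in a weighted $C^4$ sense, that the other is of moderate size, and that the density is close to $1$. They conclude that the solution stays bounded, away from vacuum and in $C^{1/3}$, and they find the rate at which the higher H\"older norms diverge. They leave open whether a shock appears afterwards. The same method has been applied to the pressureless system \cite{BKK2} and to many nonlocal scalar equations, see \cite{OP,KKS}. It requires data prepared near a given profile.

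Our aim is to remove the assumptions on the data. We show that some conclusions of \cite{BKK} hold for all solutions that blow up, and that the others hold generically but not always. We then construct the shock.

Without the electric field, much more is known. Gradient blow-up goes back to Lax \cite{L}, and the generic structure of solutions to scalar laws to Schaeffer \cite{Sch}. The closest work to ours is that of Chen, Hu and Shen \cite{CHS}. Following Bressan and Chen \cite{BC}, they combine characteristic coordinates with transversality to prove that the first singularities of the isentropic Euler equations are generically finitely many $C^{1/3}$ cusps. Unstable cusps were constructed in \cite{BI,NSV} for the Euler equations, and in \cite{CGM,OP} for perturbations of the Burgers equation. For shock development we refer to \cite{Leb,CD,Kong,BDSV}, and to \cite{CWX} for a model with a local source term.

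We use the same coordinates as \cite{CHS}. Their proof, however, continues the transformed system locally beyond the blow-up time and perturbs it there. This is not available for \eqref{EP}, since the Poisson equation couples all points of a time slice. We prove instead that the field keeps enough regularity in characteristic coordinates, even when both families focus at one point. Transversality is then obtained from high-frequency perturbations at $t=0$, whose effect on the blow-up is computed from a Wronskian.

\subsection{Riemann functions}
Let $c=\sqrt{P'(\rho)}$, $h(\rho)=\int_1^\rho c(r)r^{-1}dr$ and $E=\phi_x$. The Riemann functions are $w=u+h(\rho)$ and $z=u-h(\rho)$, and the wave speeds $\lambda_\pm=u\pm c$ are
\[
\lambda_+=\sqrt K+aw+bz,\qquad \lambda_-=-\sqrt K+bw+az,\qquad a=\frac{\gamma+1}4,\quad b=1-a.
\]
With $\partial_\pm=\partial_t+\lambda_\pm\partial_x$, the system \eqref{EP} reads, for Lipschitz solutions,
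\begin{equation}\label{RI}
\partial_+w=-E,\qquad \partial_-z=-E,\qquad \phi_x=E,\qquad E_x=e^\phi-\rho .
\end{equation}
The reflection $(x,u)\mapsto(-x,-u)$ exchanges the two families.

\subsection{Self-similar Burgers profiles}
For an integer $n\ge1$ and $\nu>0$, define $\W_{n,\nu}(X)$ by
\[
X+\W_{n,\nu}+\nu\W_{n,\nu}^{\,2n+1}=0 .
\]
Then $(-t)^{1/(2n)}\W_{n,\nu}\big(x/(-t)^{1+1/(2n)}\big)$ solves the Burgers equation for $t<0$. The profile used in \cite{BKK} is $\W_{1,1}$.

\subsection{Main results}
For $5\le k\le\infty$, let $X^k$ be the set of data $(\rho_0,u_0)$ with $(\rho_0-1,u_0)\in H^k(\R)$ and $\inf\rho_0>0$, with the $H^k$ topology. Let $T_*$ be the life span of the smooth solution, and let $\cB^k$ be the set of data in $X^k$ with $T_*<\infty$. We write $\tau=T_*-t$, and $[\,\cdot\,]_\theta$ for the $C^\theta(\R)$ seminorm.

\begin{theorem}\label{thm1}
For every datum in $\cB^5$, the following hold.
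\begin{enumerate}[(i)]
\item $\rho$, $1/\rho$ and $u$ are bounded on $\R\times[0,T_*)$.
\item $\|(\rho_x,u_x)(\cdot,t)\|_{L^\infty}\sim\tau^{-1}$ as $t\nearrow T_*$.
\item For $1/3<\theta\le1$ and $t$ close to $T_*$,
\[
[u(\cdot,t)]_\theta\gtrsim\tau^{-\frac{3\theta-1}2},\qquad \sup_{s\le t}\,[\rho(\cdot,s)]_\theta\gtrsim\tau^{-\frac{3\theta-1}2}.
\]
\end{enumerate}
\end{theorem}

\begin{defi*}
A solution with $T_*<\infty$ \emph{forms a cusp of order $n$} if, possibly after reflection, there are $\nu>0$ and a $+$ characteristic $\xi(t)$, ending at $x_*=\xi(T_*)$, with the following properties.
\begin{enumerate}[(a)]
\item $z_x$ is bounded, and $w_x$ is bounded outside each neighborhood of $(x_*,T_*)$.
\item $\sup_{t<T_*}[(\rho,u)(\cdot,t)]_\theta<\infty$ for $0<\theta\le\frac1{2n+1}$. For $\frac1{2n+1}<\theta\le1$,
\[
[\rho(\cdot,t)]_\theta\sim[u(\cdot,t)]_\theta\sim\tau^{-\frac{(2n+1)\theta-1}{2n}}\qquad\text{as }t\nearrow T_* .
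\]
\item As $t\nearrow T_*$,
\[
a\tau^{-\frac1{2n}}\Big(w\big(\xi(t)+\tau^{1+\frac1{2n}}X,t\big)-w(\xi(t),t)\Big)\to\W_{n,\nu}(X)\quad\text{in }C^1_{\rm loc}(\R).
\]
As $x\to x_*$, $a\big(w(x,T_*)-w(x_*,T_*)\big)=-(1+o(1))\big((x-x_*)/\nu\big)^{1/(2n+1)}$.
\end{enumerate}
\end{defi*}

For $n=1$, property (b) and Theorem \ref{thm1}(i) are the conclusions of the main theorem of \cite{BKK}. Our main result is that they describe the generic blow-up.

\begin{theorem}\label{thm2}
There is a set $\cG\subset\cB^5$ of data whose solutions form a cusp of order $1$, such that for every $5\le k\le\infty$ the set $\cB^k$ is open in $X^k$, and $\cG\cap X^k$ is open and dense in $\cB^k$.
\end{theorem}

Thus the data that blow up in any other way are nowhere dense. They cannot be excluded altogether.

\begin{theorem}\label{thm3}
For every $n\ge1$ there are data with $\rho_0-1,u_0\in C_c^\infty(\R)$, arbitrarily small in $L^\infty$, whose solution forms a cusp of order $n$.
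\end{theorem}

Theorem \ref{thm1} gives $\tau^{-(3\theta-1)/2}\lesssim[u(\cdot,t)]_\theta\lesssim\tau^{-\theta}$, the upper bound by interpolation. Taking $n=1$ and $n\to\infty$ in Theorem \ref{thm3}, we see that both exponents are optimal.

In the last theorem, the subscripts $l$ and $r$ denote limits from the left and from the right.

\begin{theorem}\label{thm4}
Take a datum in $\cG$, reflected if necessary so that $w_x$ blows up. The solution extends as a weak solution of \eqref{EP} to $\R\times[0,T_*+\delta]$ for some $\delta>0$, with the following properties for $s=t-T_*\in[0,\delta]$.
\begin{enumerate}[(i)]
\item $\rho$, $1/\rho$, $u$ and $\phi$ are bounded.
\item There is a $C^1$ curve $\sigma(t)=x_*+\lambda_+(x_*,T_*)s+O(s^2)$ on each side of which $z$ is Lipschitz, and $w$ is continuous up to the boundary and Lipschitz for $s\ge s_0$, for each $s_0>0$.
\item For $s>0$ the curve is a shock. The Rankine-Hugoniot conditions hold, $\lambda_{+,l}>\sigma'>\lambda_{+,r}$, and
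\[
w_l-w_r=\frac2a\sqrt{\frac s\nu}+O(s),\qquad z_l-z_r=O(s^{3/2}).
\]
\end{enumerate}
Any two extensions with these properties coincide for small $s$.
\end{theorem}

\begin{remark}
The set $\cG$ contains every datum in $\cB^5$ for which $z_x$ and $[u]_{1/3}$ stay bounded and $w_x$ blows up at only one point; see Remark \ref{rem2}. These are the properties obtained in \cite{BKK} for the isothermal model, so Theorem \ref{thm4} answers the question raised there. We do not use the theorem of \cite{BKK}. In its arXiv version the closeness condition is imposed on all of $\R$, which gives $-w_0'\gtrsim|x|^{-2/3}$ at infinity. It has to be relaxed in the far field to be compatible with $w_0\in H^5$.
\end{remark}

We do not decide which data blow up, we do not classify all the exceptional singularities, and we claim uniqueness of the extension only in the class above.

Outline of the paper: Section \ref{sec2} states three propositions and deduces Theorems \ref{thm1}--\ref{thm3} from them. The first two propositions are proved in Section \ref{sec3}, and the third in Section \ref{sec4}. Section \ref{sec5} contains the proof of Theorem \ref{thm4}. An estimate for the Poisson equation is given in Section \ref{app}.

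\section{Estimates in the characteristic variables}\label{sec2}

\subsection{Characteristic variables}
The system \eqref{RI} is diagonal, and $\rho-1\mapsto E$ is a smooth map from $H^k$ to $H^{k+1}$ as long as $\inf\rho>0$. The standard theory of symmetric hyperbolic systems therefore gives the following; see \cite{Kato,LLS}.

\begin{lemma}[Local existence]\label{local}
Each datum in $X^k$ has a unique maximal solution in $C([0,T_*);X^k)$, and $T_*$ does not depend on $k$. If $T_*<\infty$, then $\|(\rho,1/\rho,u)(\cdot,t)\|_{W^{1,\infty}}$ is unbounded. The life span is lower semicontinuous, and on compact subintervals of $[0,T_*)$ the solution depends continuously on the datum. A smooth family of data in $X^\infty$ gives a smooth family of solutions.
\end{lemma}

Let $\eta_\pm(y,t)$ be the flow of $\lambda_\pm$, with $\eta_\pm(y,0)=y$. As functions of the label $y$ and of $t$, set
\[
J_\pm=\partial_y\eta_\pm,\qquad j_\pm=\rho^bJ_\pm,\qquad p_+=J_+w_x,\qquad p_-=J_-z_x .
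\]
The continuity equation gives $\partial_+\rho=-\rho z_x$ and $\partial_-\rho=-\rho w_x$. Also $\partial_tJ_\pm=(\lambda_\pm)_xJ_\pm$ and $\partial_tp_\pm=-E_xJ_\pm$. Hence, for either family, $V=(j,p)^T$ satisfies
\begin{equation}\label{ode}
\partial_tV=\mathcal AV,\qquad \mathcal A=\begin{pmatrix}0&a\rho^b\\(\rho-e^\phi)\rho^{-b}&0\end{pmatrix}.
\end{equation}
This is a form of Lax's transformation \cite{L}; compare \cite{BCK}.

Let $\alpha(x,t)$ and $\beta(x,t)$ be the labels of the $+$ and $-$ characteristics through $(x,t)$. They are coordinates on $\R\times[0,T_*)$, and $\alpha=\beta=x$ at $t=0$. We have $\alpha_x=1/J_+$ and $\beta_x=1/J_-$, and so
\begin{equation}\label{tab}
t_\alpha=-\frac{J_+}{2c},\qquad t_\beta=\frac{J_-}{2c},
\end{equation}
\begin{equation}\label{null}
x_\beta=\lambda_+t_\beta,\qquad w_\beta=-Et_\beta,\qquad x_\alpha=\lambda_-t_\alpha,\qquad z_\alpha=-Et_\alpha .
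\end{equation}

\subsection{Key propositions}
Fix $N$ and $\bar T$. In Sections \ref{sec2}--\ref{sec4} we consider data with
\[
\|(\rho_0,1/\rho_0,u_0)\|_{W^{1,\infty}}+\|(\rho_0-1,u_0)\|_{L^2}\le N,
\]
and times $t<\min(T_*,\bar T)$. Unless otherwise stated, the constants in the propositions depend only on $N,\bar T,K,\gamma$. Near a given datum in $\cB^5$, we always choose $N$ and $\bar T>T_*$ with room to spare.

\begin{proposition}\label{prop1}
For data in $X^5$ and for either family, the following hold.
\begin{enumerate}[(i)]
\item $\rho,1/\rho,u,\phi,E$ are bounded, and $w_x,z_x\le C$.
\item $|V|\sim1$ and $|\partial_tV|\lesssim1$. There is $\delta_0>0$ such that $j\le\delta_0$ implies $-p\sim-\partial_tj\sim1$.
\item If $T_*<\bar T$, then $V$ extends continuously to $t=T_*$. The function $f_\pm=j_\pm(\cdot,T_*)\ge0$ tends to $1$ at infinity, the compact sets $\Sigma_\pm=\{f_\pm=0\}$ are not both empty, and
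\begin{equation}\label{jf}
j_\pm(y,t)\sim f_\pm(y)+\tau .
\end{equation}
\item $\cB^5$ is open, and $T_*\in\R$ and $f_\pm\in L^\infty$ depend continuously on the datum in $\cB^5$.
\end{enumerate}
\end{proposition}

For the higher derivatives, we allow families of data in $X^\infty$ in which $w_0$ is replaced by $w_0+\sum_{i=1}^d\ve_ig_i$ with $g_i\in C_c^\infty$, and $z_0$ is fixed. The case $d=0$ is included. We regard $U=(t,x,w,z)$ and $F=(\phi,E)$ as functions of $(\alpha,\beta,\ve)$, and we let $D^l$ stand for the derivatives of order $l$ in these variables.

\begin{proposition}\label{prop2}
Let $m\ge1$ and $\Lambda\ge1$. Suppose that, at a given value of $\ve$, the derivatives of order $l$ of $(w_0,z_0)$ in $(x,\ve)$ are bounded by $A\Lambda^{l-1}$ for $1\le l\le m$. Then, at this value of $\ve$,
\begin{equation}\label{high}
|D^lU|+|D^lF|\le C\Lambda^{l-1}\qquad(1\le l\le m)
\end{equation}
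in each of the following cases:
\[
{\rm(a)}\ m=1;\qquad{\rm(b)}\ m\le3,\ d=0,\ \Lambda=1;\qquad{\rm(c)}\ j_-\ge\kappa>0 .
\]
In case {\rm(c)}, the same bounds hold for the derivatives in $(\alpha,t,\ve)$. The constant may depend on $A,m,d,\kappa$, but not on $\Lambda$.
\end{proposition}

By Proposition \ref{prop1}, the condition $\Sigma_-=\emptyset$ is open in $\cB^5$, and it implies (c) with a locally uniform $\kappa$. Approximating by data in $X^\infty$, we see that for $d=0$ the cases (b), and (c) with $m=4$, apply to data in $X^5$. Thus, when $\Sigma_-=\emptyset$, the functions $J_+,j_+,p_+$ are bounded in $W^{3,\infty}(\R\times(0,T_*))$, locally uniformly in the datum. By interpolation,
\begin{equation}\label{C2}
f_+\in C^2\text{ depends continuously on the datum in }\{\Sigma_-=\emptyset\}\subset\cB^5 .
\end{equation}

We define $\cG$ as the set of data in $\cB^5$ for which one of $\Sigma_\pm$ is empty, and the other is a single label $y_*$ at which the corresponding $f$ satisfies $f''(y_*)>0$.

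\begin{proposition}\label{prop3}
$\cG\cap X^\infty$ is dense in $\cB^\infty$.
\end{proposition}

\subsection{Proof of Theorems \ref{thm1}--\ref{thm3}}

\begin{proof}[Proof of Theorem \ref{thm1}]
Assertion (i) is part of Proposition \ref{prop1}. By \eqref{jf}, $|p|/J\lesssim1/\tau$ everywhere, and $|p|/J\sim1/\tau$ for a label in $\Sigma_\pm$ and small $\tau$. This is (ii).

For (iii), we may assume that there is a label $y_*\in\Sigma_+$. Fix $t$ close to $T_*$. Let $\beta_0$ be the label of the $-$ characteristic through $(\eta_+(y_*,t),t)$, and put $\Gamma(\alpha)=-t_\alpha(\alpha,\beta_0)$. Then $\Gamma\sim j_+$, $\Gamma(y_*)\lesssim\tau$, and $|\Gamma''|\lesssim1$ by Proposition \ref{prop2}(b).

Let $I$ be an interval of length $\sqrt\tau$, with endpoint $y_*$, on which $\Gamma'(y_*)(\alpha-y_*)\le0$. By Taylor's formula, $\Gamma\lesssim\tau$ on $I$ wherever it is defined. Hence the time changes by only $O(\tau^{3/2})$ along this part of the $-$ characteristic. It therefore stays in $(0,T_*)$, and $\Gamma$ is defined on all of $I$. By \eqref{jf}, $f_+\lesssim\tau$ on $I$, and so
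\[
j_+\lesssim\tau\quad\text{and}\quad-p_+\sim1\qquad\text{on }I\times[T_*-3\tau,T_*].
\]
For $s\in[t-\tau,t]$, the interval $I_s=\eta_+(I,s)$ thus has length $O(\tau^{3/2})$, and $w$ decreases across it by $\gtrsim\sqrt\tau$. Since $z_x\le C$, so does $u$. This gives the bound for $u$.

For $\rho$, note that $|z_x|\,ds\lesssim d\beta$ along $+$ characteristics, by \eqref{tab}. Let $B(s)$ be the value of $\beta$ at $(\eta_+(y_*,s),s)$. It is increasing and bounded. A $-$ characteristic that meets $I_s$, with $s\in[t-\tau,t]$, meets the characteristic $y_*$ at a time $s+O(\tau^{3/2})$, again by \eqref{tab}. Therefore
\[
\int_{t-\tau}^t\int_{I_s}|z_x|\,dx\,ds\lesssim\tau^{3/2}\big(B(t+\tau/2)-B(t-2\tau)\big)=o(\tau^{3/2}).
\]
So for some $s\in[t-\tau,t]$, the function $z$ varies by $o(\sqrt\tau)$ on $I_s$. Then $h(\rho)=(w-z)/2$ varies by $\gtrsim\sqrt\tau$ there, which gives the bound for $\rho$.
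\end{proof}

\begin{lemma}\label{cusp}
Suppose that $\Sigma_-=\emptyset$, $\Sigma_+=\{y_*\}$, and $f_+$ vanishes at $y_*$ to order exactly $2n$. If $n\ge2$, assume that the datum is in $X^\infty$. Then the solution forms a cusp of order $n$.
\end{lemma}

\begin{proof}
By \eqref{jf}, $z_x$ is bounded and $J_+\sim\tau+\min(|y-y_*|^{2n},1)$. This gives (a).

Take $-ap_+(y_*,T_*)(y-y_*)$ as the new label, again called $y$. Write $\eta(y,t)$ for the flow, $W=w(\eta,t)$ and $\xi(t)=\eta(0,t)$. We have $\partial_tJ_+=ap_++bz_xJ_+$, which equals $ap_+$ at $(y_*,T_*)$. Hence Proposition \ref{prop2}(c) and Taylor's formula give $\nu>0$ such that, for $|y|\le1$,
\begin{equation}\label{taylor}
\eta_y=\tau+(2n+1)\nu y^{2n}+O(\tau^2+\tau|y|+|y|^{2n+1}),\qquad aW_y=-1+O(\tau+|y|).
\end{equation}
Put $y=\tau^{1/(2n)}Y$. The rescaled position and amplitude in (c) converge in $C^1_{\rm loc}$ to $Y+\nu Y^{2n+1}$ and $-Y$, respectively. This proves the first part of (c). The second part is \eqref{taylor} with $\tau=0$.

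For two labels at distance $r\le1$, the values of $W$ differ by $O(r)$, and those of $\eta$ by $\gtrsim\tau r+r^{2n+1}$. As $w$ is bounded,
\[
[w(\cdot,t)]_\theta\lesssim1+\sup_{0<r\le1}r(\tau r+r^{2n+1})^{-\theta}.
\]
The right side is bounded if $\theta\le1/(2n+1)$. For larger $\theta\le1$ it is $O(\tau^{-((2n+1)\theta-1)/(2n)})$, and the labels $0$ and $\tau^{1/(2n)}$ give the matching lower bound. Since $z$ is bounded and Lipschitz, (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{cusp}, the data in $\cG$ form a cusp of order $1$. Take such a datum, say with $\Sigma_-=\emptyset$. There is an interval around $y_*$ on which $f_+''$ has a positive lower bound, and outside which $f_+$ has one. By \eqref{C2}, this persists for nearby data. For these, $f_+\ge0$ has a zero, and by strict convexity only one. So $\cG$ is open. The set $\cB^k$ is open by Proposition \ref{prop1}(iv). Density follows from Proposition \ref{prop3}, because $X^\infty$ is dense in $X^k$.
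\end{proof}

\begin{remark}\label{rem2}
If $z_x$ is bounded, then $\Sigma_-=\emptyset$. If moreover $f_+''(y_*)=0$ at some $y_*\in\Sigma_+$, then $f_+\lesssim|y-y_*|^3$. In that case, at time $T_*$, the function $u$ changes by $\sim r$ over a distance $O(r^4)$ for all small $r$. So a uniform $C^{1/3}$ bound forces all zeros of $f_+$ to be nondegenerate. Distinct zeros then give distinct blow-up points.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm3}]
Choose $G_0,\dots,G_{2n-1}\in C_c^\infty$ such that $G_0'=-1+Y^{2n}$ and $G_i'=Y^i$ ($i\ge1$) for $|Y|\le1/2$, and $G_0'>-1$ for $Y\ne0$. For $q$ in the closed unit ball of $\R^{2n-1}$ and small $\ell>0$, set
\[
G^q=G_0+\sum_{i\ge1}q_iG_i,\qquad w_0(x)=\ell G^q(x/\ell),\qquad z_0=0 .
\]
The bound $N$ is uniform in $q$ and $\ell$, and we take $\bar T=2/a$. By Lemma \ref{lin}, $\|F\|_{L^\infty}\lesssim\|\rho-1\|_{L^\infty}$. So \eqref{RI} and Gronwall's inequality give $w,z,\phi=O(\ell)$. Then \eqref{ode} yields
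\[
j_+(\ell Y,t)=1+at(G^q)'(Y)+O(\ell),\qquad j_-=1+O(\ell).
\]
Hence $\Sigma_-=\emptyset$ and $T_*=T_q+O(\ell)$, where $T_q=-1/(a\min(G^q)')\le1/a$.

Apply Proposition \ref{prop2}(c) with $d=0$ and $\Lambda=1/\ell$. It gives $|\partial_y^lj_+|\lesssim\ell^{-l}$ for every $l$. So $\hat f(Y)=f_+(\ell Y)$ is bounded in $C^{2n+1}$. By interpolation, $\hat f$ is continuous in $q$ with values in $C^{2n}$, and $\hat f\to1+aT_q(G^q)'$ in $C^{2n}$ as $\ell\to0$, uniformly in $q$. Thus the continuous map
\[
\Theta(q)=\Big(\frac{\hat f^{(i)}(0)}{i!\,aT_*}\Big)_{1\le i\le2n-1}
\]
converges uniformly to the identity. Brouwer's theorem, applied to $q-\Theta(q)$, gives a zero $q_\ell$ of $\Theta$ for small $\ell$, and $q_\ell\to0$.

For $q=q_\ell$ we have $\hat f\to1+G_0'$ in $C^{2n}$. So $\hat f^{(2n)}>0$ on $[-1/2,1/2]$, and $\hat f>0$ outside. The derivatives of orders $1,\dots,2n-1$ vanish at $0$, and so $0$ is the only minimum point of $\hat f$ in $[-1/2,1/2]$. As $\min\hat f=0$, it is the only zero of $\hat f$, and it has order $2n$. Lemma \ref{cusp} completes the proof.
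\end{proof}

\section{Uniform estimates up to the blow-up time}\label{sec3}

\subsection{Proof of Proposition \ref{prop1}}
\emph{Step 1: the potential.} Let $\Pi''=P'/\rho$ with $\Pi(1)=\Pi'(1)=0$, and let $\mathcal U(\phi)=(\phi-1)e^\phi+1\ge0$. The energy
\[
H=\int_\R\tfrac12\rho u^2+\Pi(\rho)+\tfrac12E^2+\mathcal U(\phi)\,dx
\]
is conserved. At $t=0$, $\phi$ is bounded by the maximum principle, and testing the Poisson equation with $\phi$ gives $\|\phi\|_{H^1}\lesssim\|\rho_0-1\|_{L^2}$. So $H\lesssim1$. As in \cite{BCK},
\[
\Big|\int_0^{\phi(x,t)}\sqrt{2\,\mathcal U(s)}\,ds\Big|\le\int_\R|E|\sqrt{2\,\mathcal U(\phi)}\,dx\le H,
\]
which bounds $\phi$. Hence $E_x\le e^\phi\le C_1$. If $|E(x_0)|=M$, then $|E|\ge M-C_1|x-x_0|$ on one side of $x_0$, and so $M^3\le6C_1H$. Thus $E$ is bounded. By \eqref{RI}, so are $w$ and $z$, and therefore $u$ and $\rho$.

\emph{Step 2: no vacuum.} We adapt the invariant region of G. Chen \cite{Chen}. The functions $r_+=w_x/\rho$ and $r_-=z_x/\rho$ vanish at infinity and satisfy
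\[
\partial_\pm r_\pm=a\rho\,r_\pm(r_\mp-r_\pm)+1-e^\phi/\rho .
\]
Let $M_0>0$ exceed $\sup r_\pm$ at $t=0$. If one of $r_\pm$ reached $M_0+t$ for a first time, its derivative along the characteristic would be at least $1$ there. But the right side is less than $1$ at such a point. So $r_\pm<M_0+t$, and $w_x,z_x\le C$. Since $(\partial_t+u\partial_x)(1/\rho)=(r_++r_-)/2$, the function $1/\rho$ is bounded. This proves (i).

\emph{Step 3: the Jacobians.} The matrix in \eqref{ode} is bounded, and $|V(y,0)|\sim1$. Hence $|V|\sim1$ and $|\partial_tV|\lesssim1$. By Step 2, $p\le Cj$. So when $j$ is small, $p$ is negative and of order one. This proves (ii). In particular,
\begin{equation}\label{dec}
\text{if }j(y,t)\le\delta_0,\text{ then }j(y,\cdot)\text{ decreases at a rate}\sim1\text{ after time }t .
\end{equation}
Since $V$ is uniformly Lipschitz in $t$, it extends continuously to $T_*$, and \eqref{jf} follows from \eqref{dec}. For each $t<T_*$, \eqref{ode} shows that $j\to1$ as $|y|\to\infty$, and hence $f_\pm\to1$. If $\Sigma_+$ and $\Sigma_-$ were both empty, $w_x$ and $z_x$ would be bounded, contrary to Lemma \ref{local}. This proves (iii).

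\emph{Step 4: continuity.} Take a datum in $\cB^5$ and $t$ close to $T_*$. For all sufficiently close data, the solution exists up to time $t$, and $j_\pm(\cdot,t)$ are uniformly close to the original ones. In particular, one of them has infimum $O(T_*-t)$. By \eqref{dec}, the new life span is at most $t+C(T_*-t)$. Thus $\cB^5$ is open and $T_*$ is continuous. The continuity of $f_\pm$ follows from $|\partial_tj|\lesssim1$. \qed

\subsection{Proof of Proposition \ref{prop2}}
We write $\|v\|_\uloc=\sup_x\int_x^{x+1}|v|$. Let $M_m(t)$ be the supremum of $|D^mU|$ over $\R\times[0,t]$. This is finite for $t<T_*$. Likewise, all the functions to which we apply Lemma \ref{lin} are bounded on each time slice, by Lemma \ref{local}.

\subsubsection*{First derivatives in $\alpha$ and $\beta$}
By \eqref{tab} and \eqref{null}, and since $w_\alpha=p_+-Et_\alpha$ and $z_\beta=p_--Et_\beta$, the derivatives $U_\alpha$ and $U_\beta$ are bounded. The labels increase in $x$ and differ from $x$ by $O(1)$. Also $|w_x|\lesssim\alpha_x$ and $|z_x|\lesssim\beta_x$. Therefore
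\begin{equation}\label{ul}
\|(\alpha_x,\beta_x,w_x,z_x,w_t,z_t)\|_\uloc\lesssim1 .
\end{equation}
Lemma \ref{lin}, applied to $(\phi_t)_x=E_t$ and $(E_t)_x=e^\phi\phi_t-\rho_t$, bounds $F_t$. So $F$ is Lipschitz in $(x,t)$, and $F_\alpha$, $F_\beta$ are bounded.

We now argue by induction on $m$. Assume \eqref{high} for $l<m$. It is enough to prove that, at time $t$,
\begin{equation}\label{star}
|D^mF|\lesssim\Lambda^{m-1}+M_m(t),
\end{equation}
and that \eqref{star} implies $M_m\lesssim\Lambda^{m-1}$. We begin with the implication.

\subsubsection*{The transport estimate}
Put $\partial_s=\partial_\alpha+\partial_\beta$. Solving \eqref{null} for $U_\beta$ gives $U_\beta=\mathcal M(w,z,E)U_s$ with a smooth matrix $\mathcal M$. The derivatives $\partial_s$ and $\partial_\ve$ are tangent to $\{t=0\}$, where $U=(0,\alpha,w_0,z_0)$. Replacing the $\beta$-derivatives one at a time, we obtain $M_m(0)\lesssim\Lambda^{m-1}$.

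Each equation in \eqref{null} has the form $v_\beta=Gt_\beta$ or $v_\alpha=Gt_\alpha$, where $G$ is an affine function of $(w,z,E)$. We use Alinhac's good unknowns \cite{Al}. For a derivative $D$ of order $m$, Leibniz's rule gives
\begin{equation}\label{good}
\partial_\beta(Dv-G\,Dt)=DG\,t_\beta-G_\beta\,Dt+\sum D'G\,D''t_\beta ,
\end{equation}
where $D'D''=D$ and $D'$ has order $l\in[1,m-1]$. A term in the sum is $O(|D^mU|)$ if $l=1$, and $O(\Lambda^{l-1}\Lambda^{m-l})$ otherwise. By \eqref{star}, the right side of \eqref{good} is therefore
\[
O\big(\Lambda^{m-1}+|D^mU|+M_m(t)\,t_\beta\big).
\]
The same holds for the $\alpha$-equations, with $|t_\alpha|$ in place of $t_\beta$. The four quantities $Dx-\lambda_\pm Dt$, $Dw+E\,Dt$ and $Dz+E\,Dt$ control $DU$, because $\lambda_+-\lambda_-\gtrsim1$.

Fix a time $T$, and let $e(r)$ be the supremum of $|D^mU|$ over the points with $t\le T$ and $\beta-\alpha\le r$. Along both backward characteristics, $\beta-\alpha$ decreases to $0$ at unit rate in the parameter $\alpha$ or $\beta$. Integrating along them, we get
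\[
e(r)\lesssim\Lambda^{m-1}+\int_0^re(r')\,dr'+\int_0^TM_m(t)\,dt .
\]
Since $\beta-\alpha\lesssim1$, Gronwall's inequality in $r$ gives $M_m(T)\lesssim\Lambda^{m-1}+\int_0^TM_m$. A second application, now in $T$, gives $M_m\lesssim\Lambda^{m-1}$.

It remains to prove \eqref{star} in the three cases.

\subsubsection*{Case \textup{(a)}}
Only $F_\ve$ is left to estimate. The $\ve$-derivative of a function $v$ at fixed $(x,t)$ is $v^\circ=v_\ve-x_\ve v_x-t_\ve v_t$. By \eqref{ul}, $\|\rho^\circ\|_\uloc\lesssim M_1$. Lemma \ref{lin}, applied to $\phi^\circ_x=E^\circ$ and $E^\circ_x=e^\phi\phi^\circ-\rho^\circ$, gives $|F^\circ|\lesssim M_1$. Hence $|F_\ve|\lesssim M_1$.

\subsubsection*{Case \textup{(b)}}
Here we use the two conservation laws. Set
\[
Q=E_t-\rho u,\qquad S=\rho u^2+P(\rho),\qquad R=\phi_{tt}+S .
\]
The continuity equation gives $Q_x=e^\phi\phi_t$. Together with the momentum equation, this gives
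\[
R_x=Q_t-\rho E,\qquad (Q_t)_x=e^\phi R+e^\phi(\phi_t^2-S).
\]
By Lemma \ref{lin}, $R$ and $Q_t$ are bounded, and hence so is $\phi_{tt}$. Differentiate this system in $t$. By \eqref{ul}, the resulting inhomogeneous terms are bounded in $\|\cdot\|_\uloc$, so $R_t$ and $Q_{tt}$ are bounded too. Thus $\phi_t$, $Q$, $Q_t$ and $R$ are bounded and Lipschitz in $(x,t)$, and their first derivatives in $(\alpha,\beta)$ are bounded. Now consider the identities
\begin{align*}
d\phi&=E\,dx+\phi_t\,dt,& dE&=(e^\phi-\rho)\,dx+(\rho u+Q)\,dt,\\
d\phi_t&=(\rho u+Q)\,dx+(R-S)\,dt,& dQ&=e^\phi\phi_t\,dx+Q_t\,dt
\end{align*}
in the coordinates $(\alpha,\beta)$. One differentiation bounds the second derivatives of $\phi,E,\phi_t,Q$ by $C(1+|D^2U|)$. This is \eqref{star} for $m=2$. Once $D^2U$ is bounded, two differentiations of the first line give \eqref{star} for $m=3$.

\subsubsection*{Case \textup{(c)}}
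By case (a), we may assume $m\ge2$. Since $t_\beta\gtrsim\kappa$, the change of variables from $(\alpha,\beta,\ve)$ to $(\alpha,t,\ve)$ and its inverse have bounded first derivatives. In the chain rule of order $l$, each term is, up to a bounded factor, a product of derivatives whose orders $l_i$ satisfy $\sum(l_i-1)=l-1$. So the bounds \eqref{high} for $l<m$ hold in the new variables. Moreover, the derivatives of order $m$ of $U$ and $F$ in the two systems control each other up to an error $O(\mathcal E)$, where $\mathcal E=\Lambda^{m-1}+M_m(t)$.

In the new variables, $\phi_\alpha=Ex_\alpha$ and $E_\alpha=(e^\phi-\rho)x_\alpha$. Let $D$ be a derivative of order $m$ in these variables, and put
\[
\psi=D\phi-E\,Dx,\qquad\chi=DE-(e^\phi-\rho)Dx .
\]
The computation in \eqref{good} gives $\psi_\alpha=x_\alpha\chi+O(\mathcal E)$ and $\chi_\alpha=x_\alpha e^\phi\psi+O(\mathcal E)$. That is,
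\[
\psi_x=\chi+O(\mathcal E\alpha_x),\qquad\chi_x=e^\phi\psi+O(\mathcal E\alpha_x).
\]
By \eqref{ul} and Lemma \ref{lin}, $|\psi|+|\chi|\lesssim\mathcal E$. This proves \eqref{star}, and completes the proof. \qed

\section{Perturbation of the initial data}\label{sec4}
In this section all data belong to $X^\infty$. We replace $w_0$ by $w_0+\ve g$ with $g\in C_c^\infty$, and keep $z_0$ fixed. A dot denotes the $\ve$-derivative at fixed label and time. The parameter is so small, depending on $g$, that the bounds $N$ and $T_*<\bar T$ persist.

\subsection{The first variation}
\begin{lemma}\label{var}
There are $\delta_1\in(0,\delta_0]$ and a bounded function $\Psi_{12}(y,t)$, with $\Psi_{12}\gtrsim1$ wherever $j_+\le\delta_1$, such that
\begin{equation}\label{var1}
\partial_\ve j_+=\Psi_{12}\,g'(y)+O(\|g\|_{L^\infty}),\qquad\partial_\ve j_-=O(\|g\|_{L^\infty}).
\end{equation}
If $j_-\ge\kappa$, then also
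\begin{equation}\label{var2}
\partial_\ve\partial_yj_+=\Psi_{12}\,g''(y)+O(\|g\|_{C^1}).
\end{equation}
The constants do not depend on $g$. The one in \eqref{var2} depends on $\kappa$ and on the $C^2$ norm of the datum.
\end{lemma}

\begin{proof}
By Proposition \ref{prop2}(a) and linearity in $g$, we have $|U_\ve|+|F_\ve|\lesssim\|g\|_{L^\infty}$ at fixed $(\alpha,\beta)$. Along a $+$ characteristic, $\dot\rho=\rho_\ve-t_\ve\partial_+\rho$ and $\int|\partial_+\rho|\,dt=\int|\rho_\beta|\,d\beta\lesssim1$. The same is true for $\phi$, and for the other family. Hence $\int|\dot{\mathcal A}|\,dt\lesssim\|g\|_{L^\infty}$.

Let $\Psi(y,t)$ be the fundamental matrix of \eqref{ode} for the $+$ family. We have $\partial_t\dot V=\mathcal A\dot V+\dot{\mathcal A}V$. Up to $O(\|g\|_{L^\infty})$, the initial values are $\dot V_+=(0,g')^T$ and $\dot V_-=0$. Duhamel's formula gives \eqref{var1}.

Since $\mathcal A$ has zero trace, the Wronskian of $V_+$ and the second column of $\Psi$ is constant in time:
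\[
j_+\Psi_{22}-p_+\Psi_{12}=\rho_0^b .
\]
When $j_+$ is small we have $-p_+\sim1$, and therefore $\Psi_{12}\gtrsim1$.

If $j_-\ge\kappa$, apply Proposition \ref{prop2}(c) with $m=2$ and $\Lambda=1$ to the perturbation $g/\|g\|_{C^1}$. It gives $|\mathcal A_y|+|V_y|\lesssim1$ and $|\dot{\mathcal A}|+|\dot{\mathcal A}_y|+|\dot V|\lesssim\|g\|_{C^1}$. Thus $\partial_t\dot V_y=\mathcal A\dot V_y+O(\|g\|_{C^1})$, with initial value $(0,g'')^T+O(\|g\|_{C^1})$. This gives \eqref{var2}.
\end{proof}

\subsection{Selection of one singularity}
\begin{lemma}\label{select}
Take a datum in $\cB^\infty$, a label $y_*\in\Sigma_+$, and an open interval $I\ni y_*$. There are data arbitrarily close to it in $X^\infty$ for which $\Sigma_-=\emptyset$ and $\Sigma_+\subset I$.
\end{lemma}

\begin{proof}
Choose $g\in C_c^\infty(I)$ with $g'(y_*)=-1$ and $\|g\|_{L^\infty}\le\ell$, where $\ell$ is small. Write $T(\ve)$ for the life span. Fix $t_1<T(0)$ with $j_+(y_*,t_1)<\delta_1$. This inequality persists for small $\ve$ and, by \eqref{dec}, for all later times. So \eqref{var1} gives $-\partial_\ve j_+(y_*,t)\gtrsim1$ for $t_1\le t<T(\ve)$.

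Fix a small $\ve>0$. Let $\hat T=T(\hat\ve)>t_1$ be the minimum of $T$ on $[0,\ve]$. All the solutions with parameter in $[0,\ve]$ exist up to time $\hat T$, so we may integrate in the parameter. Since $j_+\ge0$, we obtain from \eqref{jf} that
\[
\ve\lesssim j_+(y_*,\hat T;0)\lesssim T(0)-\hat T .
\]
Now take any $-$ characteristic, or any $+$ characteristic with label $y\notin I$. By \eqref{var1} and \eqref{jf},
\[
j(y,\hat T;\hat\ve)\ge j(y,\hat T;0)-C\ell\ve\ge C^{-1}(T(0)-\hat T)-C\ell\ve .
\]
The constants do not depend on $\ell$, so the right side is positive for small $\ell$. The datum with parameter $\hat\ve$ has the required properties.
\end{proof}

\subsection{Proof of Proposition \ref{prop3}}
By reflection and Lemma \ref{select}, we may start from a datum with $\Sigma_-=\emptyset$. We write $j=j_+$. Let $\zeta\in C_c^\infty$ be equal to $1$ near $\Sigma_+$, and let
\[
g_1=\ell\zeta(y)\cos(y/\ell),\qquad g_2=\ell\zeta(y)\sin(y/\ell).
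\]
Then $\|g_i\|_{C^1}\lesssim1$ uniformly in small $\ell$, while $|g_1''|+|g_2''|\ge1/\ell$ on $\Sigma_+$. Consider the data $w_0+\ve_1g_1+\ve_2g_2$ for small $\ve\in\R^2$, with life span $T(\ve)$. They still satisfy $\Sigma_-=\emptyset$.

\emph{Step 1: $T$ is Lipschitz.} Given $\ve$ and $\ve'$, let $\hat T=T(\hat\ve)$ be the minimum of $T$ on the segment joining them, and let $y$ be a singular label for $\hat\ve$. By \eqref{jf} and \eqref{var1},
\[
0\le T(\ve)-\hat T\lesssim j(y,\hat T;\ve)\lesssim|\ve-\ve'| .
\]
The same holds for $T(\ve')$, which proves the claim.

By Proposition \ref{prop2}(c), all derivatives of $j(y,t;\ve)$ are bounded on $\{0<t<T(\ve)\}$. The upper boundary of this set is a Lipschitz graph. By Stein's extension theorem \cite[Ch.~VI]{St}, $j$ extends to a smooth function near $\Sigma_+\times\{T(0)\}\times\{0\}$. The extension need not solve any equation.

\emph{Step 2: nondegeneracy.} At the points of $\Sigma_+\times\{T(0)\}\times\{0\}$, Lemma \ref{var} gives
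\[
\det\frac{\partial(j,j_y)}{\partial(t,\ve_i)}=j_t\,\partial_{\ve_i}j_y-j_{yt}\,\partial_{\ve_i}j=j_t\Psi_{12}\,g_i''+O(1),
\]
uniformly in $\ell$, with $|j_t\Psi_{12}|\gtrsim1$. Fix $\ell$ so small that at each of these points one of the two determinants is nonzero. Then $(y,t,\ve)\mapsto(j,j_y)$ is a submersion on $\mathcal O\times\{|\ve|<\ve_0\}$, for some neighborhood $\mathcal O$ of $\Sigma_+\times\{T(0)\}$ and some $\ve_0>0$.

By the transversality theorem \cite[Ch.~2]{GP}, for almost every such $\ve$, zero is a regular value of $(y,t)\mapsto(j,j_y)$ on $\mathcal O$. If $\ve$ is small and $y$ is a singular label for $\ve$, then $(y,T(\ve))\in\mathcal O$ by Proposition \ref{prop1}(iv). At this point $j=j_y=0$, because $f_+\ge0$. The Jacobian determinant there is $-j_tj_{yy}$, and so $j_{yy}\neq0$. We have found arbitrarily close data for which $f_+''>0$ on $\Sigma_+$.

\emph{Step 3: a single label.} Take such a datum and a label $y_*\in\Sigma_+$. Choose a bounded open interval $I\ni y_*$ with $f_+''>0$ on $\bar I$. Lemma \ref{select} gives arbitrarily close data with $\Sigma_-=\emptyset$ and $\Sigma_+\subset I$. By \eqref{C2}, they still satisfy $f_+''>0$ on $I$. Hence they belong to $\cG$. \qed

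\section{Development of the shock}\label{sec5}
As in \cite{BDSV}, we treat $w$ as a perturbation of a Burgers shock and $z$ as a more regular unknown. Lipschitz bounds on $z$ and $E$ will be enough to obtain a contraction.

\subsection{Setting}
After a translation and a Galilean transformation, we may assume that $(x_*,T_*)=(0,0)$ and $\lambda_+(0,0)=0$. At $t=0$, the function $z=z^0(x)$ is bounded and Lipschitz. By Lemma \ref{cusp} and its proof, $w$ is given by $w(\eta^0(y),0)=W^0(y)$, where $W^0\in W^{2,\infty}$ and
\begin{equation}\label{state}
\eta^0(0)=0,\qquad\eta^0_y\sim\min(y^2,1),\qquad\eta^0_y=3\nu y^2+O(|y|^3),\qquad aW^0_y=-1+O(|y|).
\end{equation}

The source term is bounded, so the Rankine-Hugoniot conditions are those of the Euler equations. We recall Lax's description of weak shocks \cite[\S8.2]{D}. Two states near the one at the origin are joined by a discontinuity of the $+$ family, with speed $\sigma'$, if and only if $z_l-z_r=\mathcal Z$ and $\sigma'=\mathcal V$, where
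\begin{equation}\label{RH}
\mathcal Z=(w_l-w_r)^3\mathcal Z_0,\qquad\mathcal V=\sqrt K+\tfrac a2(w_l+w_r)+bz_r+(w_l-w_r)^2\mathcal V_0 ,
\end{equation}
and $\mathcal Z_0,\mathcal V_0$ are smooth functions of $(w_l,w_r,z_r)$.

Let $C_0=3+\|\lambda_-(\cdot,0)\|_{L^\infty}$. Let $\mathcal S$ be the set of triples $(\bar z_l,\bar z_r,\bar E)$ of continuous functions on $\R\times[0,\delta]$ that are $L$-Lipschitz in $x$ and satisfy
\[
|\bar E|\le L,\qquad|\bar z_l(x,t)-z^0(\min(x,0))|\le C_0Lt,\qquad|\bar z_r(x,t)-z^0(\max(x,0))|\le C_0Lt .
\]
It is complete in the uniform metric. We take any sufficiently large $L$, and then $\delta$ small. From now on, implicit constants may depend on $L$ but not on $\delta$. We put
\[
\omega(x,t)=1+(t+|x|^{2/3})^{-1}.
\]

\subsection{The iteration map}
Fix a triple in $\mathcal S$. We construct a new one in four steps.

\emph{Step 1: the two branches of $w$.} Solve
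\begin{equation}\label{char}
\eta_t=\sqrt K+aW+b\bar z(\eta,t),\qquad W_t=-\bar E(\eta,t),\qquad(\eta,W)|_{t=0}=(\eta^0,W^0),
\end{equation}
with $\bar z=\bar z_r$ for $y\ge0$, and with $\bar z=\bar z_l$ for $y\le0$. Difference quotients in $y$ solve a linear system with bounded coefficients. Hence, almost everywhere,
\[
\eta_y=(1+O(t))\eta^0_y+atW^0_y+O(t^2),\qquad W_y=W^0_y+O(t).
\]
For $|y|\le1$, \eqref{state} gives $\eta_t=-y+O(y^2+t)$, and so
\begin{equation}\label{eta}
\eta=\nu y^3-ty+O(y^4+ty^2+t^2).
\end{equation}
Let $y_1(t)=\sqrt{t/(2\nu)}$. For $|y|\ge y_1(t)$ we have $3\nu y^2-t\ge\nu y^2$. It follows that
\begin{equation}\label{etay}
\eta_y\sim\min(y^2,1)\gtrsim1/\omega(\eta,t)\qquad\text{for }|y|\ge y_1(t).
\end{equation}
Also $\eta(\pm y_1,t)=\mp2\mu t^{3/2}+O(t^2)$, where $\mu=1/(4\sqrt{2\nu})$.

Thus the labels $y\ge y_1(t)$ define a function $w_r$ on $\{x\ge-\mu t^{3/2}\}$ by $w_r(\eta,t)=W$. The labels $y\le-y_1(t)$ define $w_l$ on $\{x\le\mu t^{3/2}\}$ in the same way. Both solve $w_t+\lambda_+(w,\bar z)w_x=-\bar E$, and $|w_x|\lesssim\omega$.

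In the wedge $|x|\le\mu t^{3/2}$, both are defined and decreasing in $x$. Let $Y_r(X)$ and $Y_l(X)$ be the largest and the smallest root of $\nu Y^3-Y=X$. By \eqref{eta}, the two labels are $\sqrt t\,Y_{l,r}(x/t^{3/2})+O(t)$. So in the wedge
\begin{equation}\label{wedge}
a\big(w_{l,r}-W^0(0)\big)=-\sqrt t\,Y_{l,r}(x/t^{3/2})+O(t).
\end{equation}

\emph{Step 2: the shock curve.} In the wedge, let $v(x,t)=\mathcal V(w_l,w_r,\bar z_r)$. By \eqref{RH} and \eqref{wedge},
\[
v=-\tfrac12\sqrt t\,(Y_l+Y_r)(x/t^{3/2})+O(t).
\]
The function $Y_l+Y_r$ is smooth, odd and increasing, and so $\operatorname{sgn}(x)\,v\le Ct$. Also $\mathcal V$ is increasing in $w_l$ and $w_r$, and so
\begin{equation}\label{osl}
v_x\le C .
\end{equation}
Extend $v$ continuously, as a constant in $x$ on each side of the wedge. By Peano's theorem and \eqref{osl}, the problem $\sigma'=v(\sigma,t)$, $\sigma(0)=0$, has a unique solution. The sign condition gives $\sigma=O(t^2)$. So $\sigma$ lies in the wedge, and $\sigma'=O(t)$. On this curve, \eqref{wedge} yields
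\begin{equation}\label{jump}
w_l-w_r=\tfrac2a\sqrt{t/\nu}+O(t),\qquad\lambda_{+,l}=\sqrt{t/\nu}+O(t),\qquad\lambda_{+,r}=-\sqrt{t/\nu}+O(t).
\end{equation}
The derivatives of $w_l$ and $w_r$ along the curve are $(\sigma'-\lambda_+)w_x-\bar E=O(t^{-1/2})$. We set $(w,\bar z)=(w_l,\bar z_l)$ for $x<\sigma$, and $(w,\bar z)=(w_r,\bar z_r)$ for $x>\sigma$.

\emph{Step 3: the new $z$.} Solve the linear equation
\begin{equation}\label{zeq}
z_t+\lambda_-(w,\bar z)z_x=-\bar E,\qquad z|_{t=0}=z^0,
\end{equation}
by characteristics on each side of $\sigma$. Near the origin the speed is at most $-c(0,0)$, so the characteristics cross $\sigma$ from right to left. No boundary condition is needed on the right. On the left we impose $z_l=z_r+\mathcal Z(w_l,w_r,z_r)$ at $x=\sigma$.

The speed satisfies $|\partial_x\lambda_-|\lesssim\omega$ on each side. Near the origin we have $|x(t)|\gtrsim|t-t_0|$ along a characteristic, for some $t_0$. Hence $\int\omega\,dt\lesssim\delta^{1/3}$ along every characteristic. So the characteristics are unique, including the one from the origin, and the flow on each side changes distances by a factor $1+O(\delta^{1/3})$. On the right, this gives
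\begin{equation}\label{zx}
|z_x|\le\|z^0_x\|_{L^\infty}+O(\delta^{1/3}).
\end{equation}
By Step 2, $\mathcal Z=O(t^{3/2})$ and $d\mathcal Z/dt=O(t^{1/2})$ along $\sigma$. In particular, the initial and boundary data on the left match at the origin. Differentiating the boundary condition, we find
\[
(\sigma'-\lambda_{-,l})\,\partial_xz_l=(\sigma'-\lambda_{-,r})\,\partial_xz_r+O(t^{1/2}).
\]
The two coefficients are $2c(0,0)+O(t^{1/2})$. So \eqref{zx} holds on the left as well.

Extend $z$ from each side to all of $\R$ as a constant in $x$ beyond $\sigma(t)$, and call the results $z_l$ and $z_r$. They are $L$-Lipschitz if $L>\|z_x^0\|_{L^\infty}+1$ and $\delta$ is small. A characteristic travels a distance at most $(C_0-2)t$, and $z$ changes along it by at most $Lt+O(t^{3/2})$. Since $\sigma=O(t^2)$, the remaining bounds on $z_l$ and $z_r$ in the definition of $\mathcal S$ hold.

\emph{Step 4: the new $E$.} At every point, $(w,z)$ is within $O(t)$ of a value taken by the solution at time $0$. So the corresponding density lies between $\frac12\inf\rho(\cdot,0)$ and $2\sup\rho(\cdot,0)$. Let $\phi$ be the bounded solution of the Poisson equation (see Section \ref{app}), and let $E=\phi_x$. Then $|E|$ and $|E_x|$ are bounded independently of $L$, and hence by $L$ when $L$ is large. Off the curve $\sigma$ we have $|\rho_t|\lesssim\omega$, and $\|\omega\|_\uloc\lesssim1$. So $\rho$ is continuous in $t$ for the norm $\|\cdot\|_\uloc$, and $E$ is continuous by \eqref{stab}. Thus $(z_l,z_r,E)\in\mathcal S$.

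\subsection{Proof of Theorem \ref{thm4}}
\emph{Contraction.} Take two triples at distance $\mathsf d$, and let $\Delta$ denote the difference of corresponding quantities. By \eqref{char}, $|\Delta\eta|+|\Delta W|\lesssim t\mathsf d$ at a fixed label. By \eqref{etay}, the labels that arrive at the same point $(x,t)$ on the same branch differ by $O(t\mathsf d\,\omega)$. Hence
\[
|\Delta w_l|,\ |\Delta w_r|\lesssim t\mathsf d\,\omega\lesssim\mathsf d .
\]
In particular $|\Delta v|\lesssim\mathsf d$, and \eqref{osl} gives $|\Delta\sigma|\lesssim t\mathsf d$. Since $\omega\lesssim1/t$, the values of $w_l$ and $w_r$ on the respective curves differ by $O(\mathsf d)$.

Outside the region between the two curves, $\Delta z$ solves a transport equation of the form \eqref{zeq} with source $O(\mathsf d)$, because $z_x$ is bounded. So $|\Delta z|\lesssim t\mathsf d$ to the right of both curves. By the Lipschitz bound, $|\Delta z_r|\lesssim t\mathsf d$ on all of $\R$. Then \eqref{RH} and \eqref{jump} give $|\Delta\mathcal Z|\lesssim t\mathsf d$. So $\Delta z=O(t\mathsf d)$ on the boundary of the region to the left of both curves, and the same argument gives $|\Delta z_l|\lesssim t\mathsf d$ on $\R$. Finally, by \eqref{stab},
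\[
|\Delta E|\lesssim\|\Delta\rho\|_\uloc\lesssim t\mathsf d\,\|\omega\|_\uloc+t\mathsf d+|\Delta\sigma|\lesssim t\mathsf d .
\]
The map is therefore a contraction for small $\delta$.

\emph{Existence.} The fixed point solves \eqref{RI} almost everywhere on each side of $\sigma$, where it is locally Lipschitz for $t>0$. It satisfies the Rankine-Hugoniot conditions on $\sigma$, and it attains the state at $t=0$ continuously. Together with the smooth solution for $t<0$, it is thus a weak solution of \eqref{EP}. Properties (i)--(iii) follow from the construction and \eqref{jump}.

\emph{Uniqueness.} Take any extension with properties (i)--(iii), and extend $z$ from each side as in Step 3. The resulting triple $(z_l,z_r,E)$ belongs to $\mathcal S$ for large $L$ and small $\delta$. By the inequalities $\lambda_{+,l}>\sigma'>\lambda_{+,r}$, backward $+$ characteristics do not meet the shock at positive times. They therefore solve \eqref{char}, with $y\ge0$ on the right and $y\le0$ on the left.

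On the shock we have $\eta=O(t^2)$. By \eqref{eta}, each of the two labels arriving there is either $O(t)$ or $\pm\sqrt{t/\nu}+O(t)$. The size of $w_l-w_r$ in (iii) forces the second alternative on both sides. Since characteristics do not cross, all labels satisfy $|y|\ge y_1(t)$, and $w$ is the function of Step 1. By \eqref{RH}, $\sigma$ and $z$ are then those of Steps 2 and 3. So the triple is the fixed point. Two extensions can be placed in the same set $\mathcal S$, and hence they coincide on $[0,\delta]$. \qed

\section{Appendix}\label{app}

\begin{lemma}\label{lin}
Let $0<q_0\le q(x)\le q_1$. If $\psi,\chi\in L^\infty(\R)$ satisfy $\psi_x=\chi+v_1$ and $\chi_x=q\psi+v_2$, then
\[
\|\psi\|_{L^\infty}+\|\chi\|_{L^\infty}\le C(q_0,q_1)\big(\|v_1\|_\uloc+\|v_2\|_\uloc\big).
\]
\end{lemma}

\begin{proof}
Let $\tilde v_i(x)=\int_{-\infty}^xe^{x'-x}v_i(x')\,dx'$. Then $|\tilde v_i|\le2\|v_i\|_\uloc$ and $\partial_x\tilde v_i=v_i-\tilde v_i$. The pair $(\psi-\tilde v_1,\chi-\tilde v_2)$ solves the same system with the bounded sources $\tilde v_1+\tilde v_2$ and $q\tilde v_1+\tilde v_2$. So it suffices to treat the case $|v_1|,|v_2|\le1$. Multiply the identity
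\[
(\psi\chi)_x=\chi^2+q\psi^2+v_1\chi+v_2\psi
\]
by $e^{-\sqrt{q_0}|x-x_0|}$, and integrate by parts. Since $\sqrt{q_0}|\psi\chi|\le\frac12(\chi^2+q\psi^2)$, we obtain
\[
\int_\R e^{-\sqrt{q_0}|x-x_0|}(\psi^2+\chi^2)\,dx\le C\qquad\text{for every }x_0 .
\]
The equations then bound $\psi$ and $\chi$ in $H^1(x_0,x_0+1)$, and hence pointwise.
\end{proof}

Let $\rho$ be measurable and lie between two positive constants. Then $\log\inf\rho$ and $\log\sup\rho$ are a subsolution and a supersolution of $-\phi_{xx}=\rho-e^\phi$, so there is a solution $\phi\in W^{2,\infty}$ between them. Given bounded solutions $\phi_1,\phi_2$ for two such densities, apply Lemma \ref{lin} to their difference, with $q=(e^{\phi_1}-e^{\phi_2})/(\phi_1-\phi_2)$. This gives
\begin{equation}\label{stab}
\|\phi_1-\phi_2\|_{W^{1,\infty}}\lesssim\|\rho_1-\rho_2\|_\uloc .
\end{equation}
In particular, the bounded solution is unique.

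\end{document}
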